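# A short proof of the existence and universality of the continuum disordered pinning model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caravenna, Sun and Zygouras proved that disordered pinning models with exponent $\alpha\in(\frac12,1)$ have a universal scaling limit. We give a short proof based on second moments. We test the Gibbs measure against sums over the gaps of the random set. Such a test is an integral of a product of independent partition functions, so it converges as soon as each single partition function does. The smoothness hypothesis on the renewal function in the original theorem is not needed.

## 1. Introduction

### The model

Fix $\alpha\in(\frac12,1)$, $T>0$, $\hat\beta>0$ and $\hat h\in\mathbb R$. Let $\tau$ be a non-terminating renewal process started at $0$, with

$$K(n):=\mathrm P(\tau_1=n)=L(n)\,n^{-1-\alpha}>0\quad(n\ge1),\qquad L\text{ slowly varying}.\tag{1}$$

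Let $(\omega_n)_{n\ge1}$ be i.i.d., with

$$\mathbb E\omega_1=0,\qquad \mathbb E\omega_1^2=1,\qquad \Lambda(\lambda):=\log\mathbb E e^{\lambda\omega_1}<\infty\ \text{ for small }|\lambda|.\tag{2}$$

Throughout, $N$ is a large integer and $[t]:=\lfloor Nt\rfloor$. Put

$$\beta_N=\hat\beta\,\frac{L(N)}{N^{\alpha-1/2}},\qquad h_N=\hat h\,\frac{L(N)}{N^{\alpha}},\qquad w_n=e^{\beta_N\omega_n-\Lambda(\beta_N)+h_N}\ \ (n\ge1),\qquad w_0=1.$$

The conditioned pinning model gives each set of integers $A=\{0=n_0<\dots<n_r=[T]\}$ a probability proportional to $\prod_{i=1}^r K(n_i-n_{i-1})\,w_{n_i}$. Let $\mathrm P_N^\omega$ be the resulting law of $A/N$.

Let $\mathcal C$ be the space of closed subsets of $\mathbb R$ with the Fell–Matheron topology. It is metrized by the Hausdorff distance between the sets $C\cup\{\pm\infty\}$, for the metric $|\arctan x-\arctan y|$. Then $\mathrm P_N^\omega$ is a random element of $\mathcal M_1(\mathcal C)$, the space of probability measures on $\mathcal C$ with the weak topology.

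### The limit

Let $W$ be a standard Brownian motion, and set

$$X_t=\hat\beta W_t+\hat h t,\qquad U(t)=\frac{\alpha\sin\pi\alpha}{\pi}\,t^{\alpha-1}.$$

For $0\le s<t\le T$ define the series of iterated Itô integrals

$$Z(s,t)=\sum_{k\ge0}\ \int_{s<t_1<\dots<t_k<t}\ \prod_{i=0}^kU(t_{i+1}-t_i)\;dX_{t_1}\cdots dX_{t_k}.\tag{3}$$

Here $t_0=s$ and $t_{k+1}=t$, and the term $k=0$ is $U(t-s)$.

Let $\mathcal C_T$ be the space of closed subsets of $[0,T]$ that contain $0$ and $T$. It is compact for the usual Hausdorff distance, and its inclusion in $\mathcal C$ is continuous. A *gap* of $C\in\mathcal C_T$ is a component $(x,y)$ of $[0,T]\setminus C$. We regard a gap as a point of $D=\{(x,y)\in\mathbb R^2:x<y\}$.

For $\Phi\in C_c(D^k)$, that is, continuous with compact support, define the *gap sum*

$$S_\Phi(C)=\sum_{g_1<\dots<g_k}\Phi(g_1,\dots,g_k).$$

The sum runs over $k$-tuples of distinct gaps of $C$, listed from left to right. It has finitely many nonzero terms, because $\Phi$ vanishes when one of its arguments is a short gap. With $y_0=0$ and $x_{k+1}=T$, put

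$$M(\Phi)=\int_{0<x_1<y_1<\dots<x_k<y_k<T}\ \frac{\Phi(x_1,y_1,\dots,x_k,y_k)}{\prod_{i=1}^k(y_i-x_i)^{1+\alpha}}\ \prod_{i=0}^kZ(y_i,x_{i+1})\;dx\,dy.\tag{4}$$

This is the (Bochner) integral of an $L^1(\mathbb P)$-valued function. For $k=0$, $\Phi$ is a constant, $S_\Phi=\Phi$ and $M(\Phi)=\Phi\, Z(0,T)$. The convergence of (3) and (4) is proved below.

**Theorem.** *Almost surely $Z(0,T)>0$. There is a random probability measure $\mu^W$ on $\mathcal C_T$, unique up to null sets, such that for every $k\ge0$ and $\Phi\in C_c(D^k)$,*

$$\mu^W(S_\Phi)=M(\Phi)/Z(0,T)\quad\text{a.s.}\tag{5}$$

*It is a measurable function of $W$, and this function depends only on $(\alpha,T,\hat\beta,\hat h)$. For every $\tau$ satisfying (1) and every $\omega$ satisfying (2), $\mathrm P_N^\omega$ converges in distribution to $\mu^W$ in $\mathcal M_1(\mathcal C)$.*

### Previous work

The existence and universality of this limit is the main theorem of Caravenna, Sun and Zygouras [CSZ1, Theorem 1.3]. They assume in addition that $u(n):=\mathrm P(n\in\tau)$ satisfies, for some $c,\delta,\varepsilon>0$,

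$$|u(n+\ell)/u(n)-1|\le c\,(\ell/n)^\delta\qquad\text{for large $n$ and }0\le\ell\le\varepsilon n.\tag{6}$$

Their proof, the only one I know of, has three layers.

1. Finite-dimensional convergence of the partition functions is imported from [CSZ2], where it rests on a Lindeberg principle for polynomial chaos.
2. This is upgraded to convergence of a continuous two-parameter process. The upgrade uses Garsia's inequality, hypercontractivity, a change of measure and (6).
3. A theory of restricted finite-dimensional distributions of random closed sets is developed and applied.

Caravenna, Toninelli and Torri [CTT] strengthened the second layer, still under (6). For disorder of infinite variance, Berger and Lacoin [BL] proved an analogous theorem for directed polymers, and Gomez [Go] proved one for pinning. Those limits are driven by Lévy noise.

### What is new

The contribution is the proof, which also removes hypothesis (6). The second layer disappears: we use no estimate on the increments of $Z$ and no continuity of $Z$, only dominated convergence. The third layer is replaced by one application of the Stone–Weierstrass theorem (Lemma 3). What we need from the first layer is proved directly (Lemmas 1 and 2). We use no result from the papers above, and we do not use the stable regenerative set or the scaling limit of the model without disorder.

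Several ideas are borrowed. The expansion in Lemma 2 is that of [AKQ, CSZ2]. The approximation by products of increments in Lemma 1 goes back to Itô [It]; see also [AKQ]. Cutting at gaps, and getting positivity from one long gap, come from [CSZ1], where both are combined with the continuity of $Z$. Testing the unnormalized Gibbs measure against continuous functions is done in [BL]. The products in Lemma 3 are the usual generating functionals of point process theory.

### Results used

We use two facts about the renewal process and $L$.

* The renewal theorem of Garsia and Lamperti [GL]: under (1), $u(n)\sim U(n)/L(n)$.
* Slow variation [BGT, Theorems 1.2.1 and 1.5.6]: $L(n)/L(N)\to1$ uniformly for $n/N$ in compact subsets of $(0,\infty)$. Also, for each $\eta>0$, Potter's bound $L(m)/L(n)\le c_\eta\max(m/n,n/m)^\eta$ holds for all $m,n\ge1$.

The rest is textbook material: Donsker's theorem, Skorokhod's representation theorem, Itô's isometry, Dirichlet's integral and the Stone–Weierstrass theorem. We repeatedly use that a sequence bounded in $L^2$ and convergent in probability converges in $L^1$.

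We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$. The letter $c$ denotes constants independent of $N$ and of the time variables.

## 2. Rescaling and coupling

Put

$$\kappa_N=N^{1-\alpha}L(N),\qquad u_N(s,t)=\kappa_N\,u([t]-[s]),\qquad \xi_n=\frac{w_n-1}{\kappa_N},\qquad X_N(t)=\sum_{n=1}^{[t]}\xi_n.$$

**The renewal function.** Fix $\gamma\in(\frac12,\alpha)$. Then

$$u_N(s,t)\to U(t-s)\ \text{ if }s<t,\qquad u_N(s,t)\le c\,|t-s|^{\gamma-1}\ \text{ if }0\le[s]\le[t]\le[T].\tag{7}$$

The limit follows from the renewal theorem. For the bound, let $n=[t]-[s]$, so that $|t-s|\le (n+1)/N\le T+1$. The renewal theorem and Potter's bound give

$$\kappa_Nu(n)\le c\,\frac{L(N)}{L(n+1)}\Big(\frac{n+1}N\Big)^{\alpha-1}\le c\Big(\frac{n+1}N\Big)^{\gamma-1}.$$

**The noise.** We have $\sqrt N\xi_1=\hat\beta(w_1-1)/\beta_N$ and $\log w_1=\beta_N(\omega_1+o(1))$, where $o(1)$ is deterministic and $\beta_N\to0$. By (2), the inequality $|e^z-1|\le|z|e^{|z|}$ and dominated convergence,

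$$\|\sqrt N\xi_1-\hat\beta\omega_1\|_2\to0.\qquad\text{Also,}\quad N\,\mathbb E\xi_1=N(e^{h_N}-1)/\kappa_N\to\hat h.\tag{8}$$

In particular $N\operatorname{Var}\xi_1\to\hat\beta^2$ and $\|w_1-1\|_2\to0$.

By the theorems of Donsker and Skorokhod, we can place $W$ and one copy of $\omega$ for each $N$ on a common probability space, so that almost surely $W_N(t):=N^{-1/2}\sum_{n=1}^{[t]}\omega_n\to W_t$ for all $t$. We work on this space from now on. By (8) and independence, $X_N(t)-\hat\beta W_N(t)$ has mean tending to $\hat ht$ and variance tending to $0$. Hence

$$X_N(t)\to X_t\quad\text{in probability, for every }t.\tag{9}$$

## 3. A single partition function

Let $\Delta_k=\{0<t_1<\dots<t_k\le T\}$. For $f\in L^2(\Delta_k)$, and for a function $f_N$ of the integers $1\le n_1<\dots<n_k\le[T]$, set

$$I(f)=\int_{\Delta_k}f\;dX_{t_1}\cdots dX_{t_k},\qquad I_N(f_N)=\sum_{n_1<\dots<n_k}f_N(n_1,\dots,n_k)\,\xi_{n_1}\cdots\xi_{n_k}.$$

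We identify $f_N$ with the step function $f_N([t_1],\dots,[t_k])$, extend all kernels by zero to $\mathbb R^k$, and write $\|\cdot\|$ for the norm of $L^2(\mathbb R^k)$. Thus $\|f_N\|^2=N^{-k}\sum f_N^2$. For $k=0$, kernels are constants and both maps are the identity.

**Lemma 1.** *Let $B=1+\hat\beta+|\hat h|\sqrt T$. For all large $N$ and all $k$,*

$$\|I_N(f_N)\|_2\le B^k\|f_N\|,\qquad \|I(f)\|_2\le B^k\|f\|.$$

*If $\|f_N-f\|\to0$, then $I_N(f_N)\to I(f)$ in $L^1$.*

*Proof.* Let each $H_n$ be a square-integrable function of $\xi_1,\dots,\xi_{n-1}$. Split $\xi_n$ into its centred part and its mean. Orthogonality for the first part and Cauchy–Schwarz for the second give

$$\Big\|\sum_{n=1}^{[T]}H_n\xi_n\Big\|_2\le\Big(\sqrt{N\operatorname{Var}\xi_1}+N|\mathbb E\xi_1|\sqrt T\Big)\Big(\frac1N\sum_{n=1}^{[T]}\|H_n\|_2^2\Big)^{1/2}.$$

By (8), the first factor is at most $B$ for large $N$. In the same way, Itô's isometry gives $\|\int_0^TH_t\,dX_t\|_2\le B(\int_0^T\|H_t\|_2^2\,dt)^{1/2}$ for predictable $H$. Both bounds of the lemma follow by induction on $k$.

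Now let $e$ be the indicator of a box $\prod_{i=1}^k(a_i,b_i]$ with $0\le a_1<b_1\le a_2<\dots<b_k\le T$, and let $e_N(n)=e(n/N)$. Then $\|e_N-e\|\to0$, and by (9)

$$I_N(e_N)=\prod_{i=1}^k\big(X_N(b_i)-X_N(a_i)\big)\longrightarrow\prod_{i=1}^k(X_{b_i}-X_{a_i})=I(e)$$

in probability. By the $L^2$ bound, the convergence holds in $L^1$. These conclusions extend to linear combinations $e$ of such indicators. For any such combination, the two bounds give

$$\limsup_N\|I_N(f_N)-I(f)\|_1\le2B^k\|f-e\|.$$

Such combinations are dense in $L^2(\Delta_k)$, so the left side is $0$. ∎

Give each finite nonempty set $A=\{n_0<\dots<n_r\}$ of nonnegative integers the weight

$$v(A)=\kappa_N\prod_{i=0}^rw_{n_i}\prod_{i=1}^rK(n_i-n_{i-1}),$$

and define

$$Z_N(s,t)=\sum_{A:\ \min A=[s],\ \max A=[t]}v(A).$$

**Lemma 2.** *The series (3) converges in $L^2$, and the following hold.*

* **(a)** $\|Z_N(s,t)\|_2\le c\,|t-s|^{\gamma-1}$ *whenever* $0\le[s]\le[t]\le[T]$.
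* **(b)** $Z_N(s,t)\to Z(s,t)$ *in probability, for fixed* $0\le s<t\le T$.
* **(c)** $\|Z(s,t)/U(t-s)-1\|_2\le c\,(t-s)^{\alpha-1/2}$ *for* $0\le s<t\le T$.

*Proof.* Keep the convention $t_0=s$, $t_{k+1}=t$. For $\theta>\frac12$, Dirichlet's integral gives

$$\Big\|\mathbf 1_{\{s<t_1<\dots<t_k<t\}}\prod_{i=0}^k(t_{i+1}-t_i)^{\theta-1}\Big\|=d_k(\theta)\,(t-s)^{\theta-1+k(\theta-1/2)},\tag{10}$$

where

$$d_k(\theta)^2=\frac{\Gamma(2\theta-1)^{k+1}}{\Gamma((k+1)(2\theta-1))}.$$

The numbers $d_k(\theta)$ decay faster than any exponential in $k$. Lemma 1 and (10) with $\theta=\alpha$ show that (3) converges in $L^2$. Summing the same bounds over $k\ge1$ gives (c).

If $[s]=[t]$, then $Z_N(s,t)=u_N(s,t)\,w_{[s]}$, and (a) follows from (7).

Suppose that $[s]<[t]$. Write $w_n=1+\kappa_N\xi_n$ for $[s]<n<[t]$ and expand the product. The probability that the renewal process visits prescribed points is the product of $u$ over their successive differences. Therefore

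$$Z_N(s,t)=w_{[s]}\,w_{[t]}\sum_{k\ge0}I_N(f_{N,k}),\qquad f_{N,k}=\mathbf 1_{\{[s]<[t_1]<\dots<[t_k]<[t]\}}\prod_{i=0}^ku_N(t_i,t_{i+1}).$$

By (7), $f_{N,k}$ is at most $c^{k+1}$ times the function in (10) with $\theta=\gamma$. Since $t-s\le T+1$, Lemma 1 gives

$$\|I_N(f_{N,k})\|_2\le c^{k+1}d_k(\gamma)\,(t-s)^{\gamma-1},\tag{11}$$

with $c$ independent of $k$. This is summable in $k$. The variables $w_{[s]}$, $w_{[t]}$ and $\sum_kI_N(f_{N,k})$ are independent, so (a) follows.

Fix $0\le s<t\le T$. By (7) and dominated convergence, $f_{N,k}$ converges in $L^2(\mathbb R^k)$ to the $k$-th kernel in (3). By Lemma 1 and (11), $\sum_kI_N(f_{N,k})\to Z(s,t)$ in $L^1$. Since $w_{[s]}w_{[t]}\to1$ in probability, (b) follows. ∎

## 4. Gap sums

**Lemma 3.** *The gap sums are continuous on $\mathcal C_T$, and their linear span is dense in the continuous functions on $\mathcal C_T$.*

*Proof.* Choose $\varepsilon>0$ so that $\Phi$ vanishes unless all its arguments are gaps longer than $2\varepsilon$. Let $C$ and $C'$ be at Hausdorff distance at most $\delta<\varepsilon/2$.

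Suppose that one of the two sets has a gap $(x,y)$ longer than $2\varepsilon$. The other set misses $(x+\delta,y-\delta)$ and has points within $\delta$ of $x$ and of $y$. So it has a gap whose endpoints are within $\delta$ of $x$ and $y$. Pair these two gaps.

All paired gaps are longer than $\varepsilon>2\delta$. Hence the pairing is one-to-one and order preserving, and there are at most $T/\varepsilon$ pairs. Unpaired gaps do not contribute to $S_\Phi$. Thus

$$|S_\Phi(C)-S_\Phi(C')|\le(T/\varepsilon)^k\sup_{|z-z'|_\infty\le\delta}|\Phi(z)-\Phi(z')|,$$

which proves continuity.

For $\phi\in C_c(D)$, let

$$G_\phi(C)=\prod_{g\text{ gap of }C}(1+\phi(g))=\sum_{k\ge0}S_{\phi^{\otimes k}}(C).$$

Here $S_{\phi^{\otimes k}}\equiv0$ for large $k$, so $G_\phi$ lies in the span of the gap sums. Since $G_0=1$ and $G_\phi G_\psi=G_{\phi+\psi+\phi\psi}$, the functions $G_\phi$ span an algebra containing the constants.

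This algebra separates points. If $C\ne C'$, then one of them, say $C$, has a gap $g$ that is not a gap of the other. The gaps of $C'$ form a locally finite subset of $D$. So some $\phi\in C_c(D)$ equals $-1$ at $g$ and vanishes at every gap of $C'$. Then $G_\phi(C)=0$ and $G_\phi(C')=1$. The Stone–Weierstrass theorem gives density. ∎

## 5. Proof of the theorem

For a configuration $A$ of the pinning model, let $\bar A=(A/N)\cup\{T\}\in\mathcal C_T$. Let $\mu_N$ be the law of $\bar A$ under the pinning model. The sets $\bar A$ and $A/N$ are within distance $1/N$, so it suffices to prove convergence of $\mu_N$ in $\mathcal M_1(\mathcal C_T)$. Put

$$M_N(\Phi):=Z_N(0,T)\,\mu_N(S_\Phi)=\sum_{A:\ \min A=0,\ \max A=[T]}v(A)\,S_\Phi(\bar A).$$

**Step 1: $M_N(\Phi)\to M(\Phi)$ in $L^1$.** For $k=0$ this is Lemma 2(a) and (b), so let $k\ge1$. For large $N$, the possible gap $([T]/N,T)$ is too short to contribute.

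Cutting $A$ at $k$ marked gaps $(a_i,b_i)$ leaves $k+1$ nonempty pieces $A_0,\dots,A_k$, some of which may be single points. The weight factorizes:

$$v(A)=\prod_{i=1}^k\frac{K(b_i-a_i)}{\kappa_N}\ \prod_{i=0}^kv(A_i).$$

Sum over the pieces. Then write the sum over the integers $a_i,b_i$ as an integral, with $a_i=[x_i]$ and $b_i=[y_i]$. This gives the exact identity

$$M_N(\Phi)=\int_{R_N}q_N(x,y)\prod_{i=0}^kZ_N(y_i,x_{i+1})\;dx\,dy,\tag{12}$$

where $y_0=0$, $x_{k+1}=T$ and

$$R_N=\{0\le[x_1]<[y_1]\le[x_2]<\dots<[y_k]\le[T]\}\subset[0,T+1]^{2k},$$

$$q_N(x,y)=\Phi\Big(\frac{[x_1]}N,\frac{[y_1]}N,\dots,\frac{[y_k]}N\Big)\prod_{i=1}^k\frac{N^2K([y_i]-[x_i])}{\kappa_N}.$$

The indicator of $R_N$ converges almost everywhere to that of the domain in (4). We have

$$\frac{N^2K(n)}{\kappa_N}=\frac{L(n)}{L(N)}\Big(\frac nN\Big)^{-1-\alpha},$$

and $\Phi$ vanishes on short gaps. So $q_N$ is uniformly bounded on $R_N$, and it converges pointwise to $\Phi\prod_i(y_i-x_i)^{-1-\alpha}$ on the domain in (4).

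On $R_N$, the factors $Z_N(y_i,x_{i+1})$ depend on disjoint sets of the variables $\omega_n$, so they are independent. By Lemma 2(a),

$$\Big\|\prod_{i=0}^kZ_N(y_i,x_{i+1})\Big\|_2\le c^{k+1}\prod_{i=0}^k|x_{i+1}-y_i|^{\gamma-1}.\tag{13}$$

The right side is integrable on $[0,T+1]^{2k}$, because $\gamma>0$ and each variable occurs in only one factor.

At each point of the domain in (4), the product converges in probability to $\prod_iZ(y_i,x_{i+1})$, by Lemma 2(b). By (13), it converges in $L^1$. Now apply dominated convergence to the $L^1(\mathbb P)$-valued step functions in (12). It shows that the integral (4) exists and is the $L^1$ limit of $M_N(\Phi)$. The integrand in (4) takes $\sigma(W)$-measurable values, so $M(\Phi)$ is $\sigma(W)$-measurable.

**Step 2: $Z(0,T)>0$ almost surely.** Let $0<\varepsilon<T/2$. Choose $\phi\in C_c(D)$ with $0\le\phi\le1$ and $\phi(0,T)=1$, supported in $\{x<\varepsilon,\ y>T-\varepsilon\}$. Only a gap containing $T/2$ can contribute to $S_\phi$, so $S_\phi\le1$. Hence $M_N(\phi)\le Z_N(0,T)$, and Step 1 gives $M(\phi)\le Z(0,T)$ almost surely.

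Let $m\in(0,\infty)$ be the number obtained from $M(\phi)$ on replacing $Z(0,x)Z(y,T)$ by $U(x)U(T-y)$. For $0<x<\varepsilon$ and $T-\varepsilon<y<T$, Lemma 2(c) and Cauchy–Schwarz give

$$\Big\|\frac{Z(0,x)}{U(x)}\,\frac{Z(y,T)}{U(T-y)}-1\Big\|_1\le c\,\varepsilon^{\alpha-1/2},$$

with $c$ independent of $\varepsilon$. Integrating, we get $\|M(\phi)-m\|_1\le c\,\varepsilon^{\alpha-1/2}m$. By Markov's inequality,

$$\mathbb P\big(Z(0,T)\le0\big)\le\mathbb P\big(|M(\phi)-m|\ge m\big)\le c\,\varepsilon^{\alpha-1/2}.$$

Let $\varepsilon\to0$.

**Step 3: conclusion.** By Steps 1 and 2, for every $\Phi$,

$$\mu_N(S_\Phi)\to M(\Phi)/Z(0,T)\quad\text{in probability}.\tag{14}$$

By Lemma 3 and separability, there are gap sums $S_{\Phi_1},S_{\Phi_2},\dots$, bounded by $1$ in absolute value, whose span is dense. Their choice depends only on $T$. The map

$$J:\mathcal M_1(\mathcal C_T)\to[-1,1]^{\mathbb N},\qquad J(\nu)=\big(\nu(S_{\Phi_j})\big)_{j\ge1},$$

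is continuous and injective on a compact space. It is therefore a homeomorphism onto a closed set.

By (14), $J(\mu_N)$ converges in probability to $Y=(M(\Phi_j)/Z(0,T))_{j\ge1}$. So $Y$ lies in the image of $J$ almost surely, and

$$\mu_N\to\mu^W:=J^{-1}(Y)\quad\text{in probability}.$$

By (3) and (4), $Y$ is a measurable function of $W$ that involves only $(\alpha,T,\hat\beta,\hat h)$. It does not involve $L$ or the law of $\omega$. The same is therefore true of $\mu^W$.

Finally, (5) follows from (14) and the continuity of $S_\Phi$. Any random probability measure on $\mathcal C_T$ satisfying (5) equals $J^{-1}(Y)$ almost surely, which proves uniqueness. ∎

## 6. Remarks

**The finite-dimensional distributions.** Take a jointly measurable version of $Z$ and apply (5) to a countable determining family of functions $\Phi$. Almost surely, the mean measure under $\mu^W$ of the ordered $k$-tuples of gaps then has density

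$$\frac1{Z(0,T)}\ \prod_{i=1}^k(y_i-x_i)^{-1-\alpha}\ \prod_{i=0}^kZ(y_i,x_{i+1})$$

on the domain in (4). Given $0<t_1<\dots<t_k<T$, at most one such tuple satisfies $x_i<t_i<y_i$ for all $i$. On that region, the expression is therefore the joint density of the gaps straddling $t_1,\dots,t_k$. The conditioned continuum partition function of [CSZ1] is $Z(s,t)/U(t-s)$, so this is the density in [CSZ1, Theorem 1.6].

**Scope.** The paper [CSZ1] also proves process-level convergence of the partition functions, absolute continuity of the averaged law and singularity of the quenched law (its Theorems 2.1, 1.4 and 1.5). These are separate statements, which are neither used nor reproved here.
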